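\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newcommand{\Higgs}{\mathcal M_{\mathrm{Dol}}}
\newcommand{\Loc}{\mathcal M_{\mathrm{dR}}}
\newcommand{\A}{\mathcal A}
\newcommand{\Oo}{\mathcal O}
\newcommand{\Ll}{\mathcal L}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\Aone}{\mathbb A^1}
\newcommand{\fg}{\mathfrak g}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fu}{\mathfrak u}
\newcommand{\pgl}{\mathfrak{pgl}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\Dol}{\mathrm{Dol}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Bun}{Bun}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Sp}{Sp}

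\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\title{Moduli of flat $G$-connections in every positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a reductive group over an algebraically closed field of characteristic $p>0$. With no assumption on $p$, we show that the moduli stacks of flat $G$-connections on an orbicurve and of $G$-Higgs bundles on its Frobenius twist are \'etale locally equivalent, compatibly with stability, over an explicit open subset of the Hitchin base. A variant for cameral covers applies to all generically regular semisimple objects. This extends theorems of Groechenig, Chen--Zhu and Herrero--Zhang to small and bad characteristics. The open subset is the whole base when $p$ is pretty good. In genus at least three we prove that for no other prime does an \'etale local equivalence exist over the whole base, and that for $\SL_n$ the subset cannot be enlarged by a single point.
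\end{abstract}

\tableofcontents

\section{Introduction}

Fix an algebraically closed field $k$ of characteristic $p>0$ and a connected reductive group $G$ over $k$, with maximal torus $T$ and Weyl group $W$. Let $X$ be an \emph{orbicurve}: a smooth, proper, connected, tame Deligne--Mumford stack of dimension one with trivial generic stabiliser. We write $F\colon X\to X'$ for the relative Frobenius, $\Omega$ for the canonical bundle of $X'$, and $\Theta$ for its dual.

A Higgs bundle on $X'$ is a $G$-bundle $E$ with a section $\theta$ of $\fg_E\otimes\Omega$. These form a stack $\Higgs$. Let $\chi\colon\fg\to\fc=\Spec k[\fg]^G$ be the adjoint quotient. The Hitchin base $\A$ is the scheme of sections of the twist of $\fc$ by $\Omega$, and $\chi$ induces the Hitchin map $\chi_{\Dol}\colon\Higgs\to\A$.

Let $\Loc$ be the stack of $G$-bundles on $X$ with a connection. The $p$-curvature $\psi$ of a connection is a horizontal section of $\fg_E\otimes F^*\Omega$. Its invariants descend to $X'$, which gives a second Hitchin map $\chi_{\dR}\colon\Loc\to\A$, introduced for $\GL_n$ in \cite{LP}.

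Extending a result of Bezrukavnikov--Braverman \cite{BB}, Groechenig \cite[Thm.~1.1]{Gr} showed that for $G=\GL_n$ the two stacks, and also their semistable loci, are \'etale locally equivalent over $\A$; see \cite{dCGZ} for a refinement of the statement on stability. For reductive groups and curves of genus at least two, the equivalence is due to Chen--Zhu \cite{CZ}, and its semistable form to Herrero--Zhang \cite{HZ}. Both papers assume that $p$ does not divide $|W|$. Versions with poles can be found in \cite{LS,dCZ,Sh}.

Our aim is a theorem for all pairs $(G,p)$. Recall that $p$ is \emph{good} if it divides no coefficient of a highest root. It is \emph{pretty good} \cite{Her} if, in addition, the centre of $G$ is smooth and $p\nmid|\pi_1(G_{\mathrm{der}})|$. Every prime is pretty good for $\GL_n$ and for a torus. Given $a\in\A$, the value of $a$ at a geometric generic point of $X'$ has the form $\chi(t)$ with $t\in\ft=\Lie T$. We call $L_a=Z_G(t)$ the \emph{generic centraliser} of $a$, and consider the open subset
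$$\A^\flat=\{a\in\A\mid L_a\text{ is connected and $p$ is pretty good for }L_a\}.$$

\begin{thm}\label{thm:main}
For every $G$, every $p$ and every orbicurve $X$, the stacks $\Loc$ and $\Higgs$ are \'etale locally equivalent over $\A^\flat$. The equivalences can be chosen to identify the semistable loci, and the stable loci.
\end{thm}

The condition on $a$ concerns only the generic point of the curve. At closed points the Higgs field is arbitrary; it may be regular nilpotent in bad characteristic, for example. If $p$ is odd, a general element of $\ft$ has centraliser $T$, so $\A^\flat$ is non-empty for every $G$ as soon as $H^0(\Omega)\ne0$. If $p$ is pretty good for $G$, then $\A^\flat=\A$.

\begin{cor}\label{cor:pg}
If $p$ is pretty good for $G$, then Theorem \ref{thm:main} holds over the whole Hitchin base.
\end{cor}

This contains Groechenig's theorem. For $\Sp_{2n}$ and $\mathrm{SO}_{2n+1}$ with $n\ge2$ it replaces the condition $p>n$ by $p>2$.

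When $p=2$ the group $W$ need not act faithfully on $\ft$, and $\A^\flat$ can be empty. The reason is that $a$ no longer determines the cameral cover. Adding this cover to the data gives a stack $\A^{\mathrm{cam}}$, defined in \ref{ssec:cam}. It receives maps from the open substacks $\Loc^\heartsuit$ and $\Higgs^\heartsuit$ on which $\psi$, respectively $\theta$, is generically regular semisimple. Regular semisimple elements exist unless $p=2$ and $G$ has a direct factor $\Sp_{2n}$, $n\ge1$.

\begin{thm}\label{thm:cam}
Let $G$, $p$ and $X$ be arbitrary, and let $S\to\A^{\mathrm{cam}}$ be a morphism from a $k$-scheme of finite type. The base changes of $\Loc^\heartsuit$ and $\Higgs^\heartsuit$ to $S$ are \'etale locally equivalent over $S$, compatibly with semistability and stability.
\end{thm}

Chen and Zhu obtain their equivalence by twisting with a flat torsor under the regular centraliser. This requires a smooth group scheme along the whole curve, which is not available if $p$ is not pretty good. We use their twist only on a dense open subset of the curve. Near the remaining points we add to the connection an additive polynomial in the Higgs field, as in the local splittings of Ogus--Vologodsky \cite{OV}. The main step is to glue the two operations, which we do by deforming away from the identity. Stability then follows from a connectedness argument, in the spirit of the use of neutral components in \cite{dCGZ,HZ}.

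Our last result shows that a restriction on $a$ is unavoidable. It concerns arbitrary isomorphisms of stacks, with no naturality assumed.

\begin{thm}\label{thm:sharp}
Let $X$ be a curve of genus $g\ge3$, without orbifold points.
\begin{enumerate}
\item[(a)] The stacks $\Loc$ and $\Higgs$ are \'etale locally equivalent over all of $\A$ if and only if $p$ is pretty good for $G$. If $p$ is bad or divides $|\pi_1(G_{\mathrm{der}})|$, then even their fibres over $0$ are not isomorphic.
\item[(b)] For $G=\SL_n$, the set $\A^\flat$ consists of the characteristic polynomials $a(\lambda)$ with $\partial a/\partial\lambda\neq0$. No other point has an \'etale neighbourhood over which the two stacks, or their semistable loci, are equivalent.
\end{enumerate}
\end{thm}

Thus Groechenig's theorem is false for $\SL_n$ and $\PGL_n$ when $p\mid n$, although $p$ is good for these groups. The bound on the genus is needed (Example \ref{ex:two}). We do not decide whether $\A^\flat$ is the largest possible open subset for every $G$.

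\section{Connections in positive characteristic}

\subsection{The $p$-curvature}

For a $k$-scheme $S$ we put $X_S=X\times S$ and identify the \'etale sites of $X_S$ and $X'_S$. Connections are relative to $S$, and pullbacks along $F$ carry their canonical connection. If $H$ is a smooth affine group scheme over an open subset of $X'_S$, a \emph{flat $H$-bundle} is an $F^*H$-torsor with a connection. We use two standard facts, for which we refer to \cite[\S5]{Ka} and \cite[App.~A]{CZ}. They are \'etale local and need no assumption on $p$.

The first is \emph{Cartier descent}: $F^*$ identifies $H$-torsors with flat $H$-bundles of $p$-curvature zero, and sections of associated bundles with horizontal sections.

The second is a case of Jacobson's formula. Let $\Ll$ be a vector bundle on $X'_S$ with the structure of a commutative restricted Lie algebra. Let $z$ be a local coordinate on $X$, and $z'$ the coordinate on $X'$ with $F^*z'=z^p$. For a form $\eta=n\,dz$ with values in $F^*\Ll$, set $\psi(\eta)=(n^{[p]}+\partial_z^{p-1}n)\,dz'$. Suppose that we are given a horizontal restricted homomorphism from $F^*\Ll$ to the adjoint bundle of a flat bundle. Then adding the image of $\eta$ to the connection adds the image of $\psi(\eta)$ to the $p$-curvature. For a section $\nu$ of $\Ll$ we have
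\begin{equation}\label{eq:AS}
\psi(z^{p-1}F^*\nu\,dz)=(z'^{\,p-1}\nu^{[p]}-\nu)\,dz'.
\end{equation}
The map $\nu\mapsto z'^{\,p-1}\nu^{[p]}-\nu$ is an \'etale homomorphism of vector groups, and is therefore surjective.

\subsection{Regular centralisers}

Fix a Borel subgroup $B=TU$. Let $\fc^\flat\subset\fc$ be the image of those $t\in\ft$ for which $Z_G(t)$ is connected and has $p$ as a pretty good prime. Then $\A^\flat$ is the set of sections which meet $\fc^\flat$.

\begin{lemma}\label{lemma:J}
The subset $\fc^\flat$ is open, and equals $\fc$ if $p$ is pretty good for $G$. Over $\fc^\flat$ there are a smooth commutative affine group scheme $J$, a section $\tau$ of $\Lie J$, and a family of homomorphisms
$$\iota_\xi\colon J_{\chi(\xi)}\to Z_G(\xi),\qquad \xi\in\chi^{-1}(\fc^\flat),$$
such that $d\iota_\xi(\tau)=\xi$. These data are $G\times\Gm$-equivariant, with $\tau$ of weight one. Over the Lie algebra $\fq$ of a parabolic subgroup $Q$, the homomorphism $\iota$ takes values in $Q$.
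\end{lemma}

\begin{proof}
Suppose first that $p$ is pretty good for $G$. Each $Z_G(t)$ is connected \cite{St}, and the property of being pretty good passes to root subsystems \cite{Her}. Hence $\fc^\flat=\fc$. By \cite[\S\S2.3, 3.3]{Ri}, the map $\fg^{\mathrm{reg}}\to\fc$ is smooth and surjective, its fibres are orbits, and the centralisers over $\fg^{\mathrm{reg}}$ form a smooth commutative group scheme. This group scheme descends to $J$, and the section $\xi\mapsto\xi$ of its Lie algebra descends to $\tau$. Since $\fg\setminus\fg^{\mathrm{reg}}$ has codimension at least two, $\iota$ extends to $\fg$. This is the construction of \cite[Lemme~2.1.1]{Ngo} and \cite[\S2.3]{CZ}.

In general, let $L=Z_G(t_0)$ with $\chi(t_0)\in\fc^\flat$. All roots have non-zero differential: those of $L$ because $p$ is pretty good for $L$, the others because they do not vanish at $t_0$. Hence $\fc=\ft/W$ and $\fl/\!/L=\ft/W_L$ \cite[Prop.~2.3.2]{Ri}. Let $\ft^\circ$ be the open set of $t$ whose stabiliser in $W$ lies in $W_L$ and on which no root outside $L$ vanishes. For such $t$ we have $Z_G(t)=Z_L(t)$. So $\fc^\circ=\ft^\circ/W_L\to\fc$ is an \'etale neighbourhood of $\chi(t_0)$ with image in $\fc^\flat$. Let $\fl^\circ\subset\fl$ be the preimage of $\fc^\circ$. The map
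$$G\times^L\fl^\circ\to\fg\times_\fc\fc^\circ$$
is \'etale, because elements of $\fl^\circ$ act invertibly on $\fg/\fl$. It is bijective by the Jordan decomposition and the inclusion $Z_G(t)\subset L$, so it is an isomorphism. Thus $[\fg/G]\to\fc$ and $[\fl/L]\to\fl/\!/L$ agree over $\fc^\circ$. The construction of $(J,\iota,\tau)$ above depends only on this morphism of stacks, so it descends to $\fc^\flat$.

Finally, the regular semisimple elements are dense in $\fq\cap\chi^{-1}(\fc^\flat)$, and their centralisers are maximal tori of $Q$. Since $J$ is flat, $\iota$ factors through $Q$ everywhere on this open subset of $\fq$.
\end{proof}

\section{Local systems in every characteristic}

\subsection{Shifting the $p$-curvature}\label{ssec:shift}

Fix $a\in\A(S)$, and let $Q\supset B$ be a parabolic subgroup, possibly $G$ itself. A \emph{$Q$-triple} is a flat $Q$-bundle $(E,\nabla)$ with a horizontal section $\varphi$ of $\fq_E\otimes F^*\Omega$ such that $\chi(\varphi)=F^*a$. Families of triples form a stack $\mathcal T_Q$ over $S$. By Cartier descent, both moduli stacks are substacks of $\mathcal T_G$:
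\begin{equation}\label{eq:two}
\Higgs\times_\A S=\{\psi=0\},\qquad \Loc\times_\A S=\{\psi=\varphi\}.
\end{equation}

\begin{defi}
Let $c$ be a function on $S$. A \emph{$c$-shift} is a collection of $S$-automorphisms of the stacks $\mathcal T_Q$, compatible with the maps $\mathcal T_Q\to\mathcal T_G$, with the following property. If a triple has underlying data $(E,\varphi,\psi)$, then the underlying data of its image are \'etale locally isomorphic to $(E,\varphi,\psi+c\varphi)$.
\end{defi}

Composing shifts adds the functions $c$. A $1$-shift restricts to an equivalence between the two stacks in \eqref{eq:two}. There are two ways to construct shifts locally on the curve.

\emph{(A) Twisting.} Where $a$ takes values in $\fc^\flat$, we obtain a group scheme $J_a$ and a section $\tau$ of $\Lie J_a\otimes\Omega$. For each triple, $\iota$ gives a homomorphism $F^*J_a\to\mathrm{Aut}(E,\varphi)$, which is horizontal because $\iota$ is equivariant. Twisting by a flat $J_a$-bundle $P$ of $p$-curvature $c\tau$ changes $\psi$ to $\psi+c\varphi$. The inverse operation is twisting by $P^{-1}$. This is the construction of \cite{CZ}.

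\emph{(B) Adding a form.} Embed $G$ in some $\GL_m$, and let $\lambda_1,\dots,\lambda_m$ be the eigenvalues of $\xi\in\fg$. The polynomial $\prod_{n\in\mathbb F_p^m}(\lambda-\sum n_i\lambda_i)$ is additive in $\lambda$, symmetric in the $\lambda_i$, and divisible by the characteristic polynomial. Therefore
\begin{equation}\label{eq:rel}
\xi^{[p^m]}=\sum_{i<m}b_i(\xi)\,\xi^{[p^i]}
\end{equation}
with $b_i\in k[\fg]^G$ homogeneous of degree $p^m-p^i$. Let $\Ll=\bigoplus_{i<m}\Theta^{p^i}$ be the commutative restricted Lie algebra on $X'_S$ generated by $\Theta$, subject to the relation \eqref{eq:rel} with coefficients $b_i(a)$. Write $\tau_\Ll$ for the section $1\in\Theta\otimes\Omega$ of $\Ll\otimes\Omega$. For each triple, $\varphi$ extends to a horizontal restricted homomorphism $F^*\Ll\to\fq_E$. If $\psi(\eta)=c\tau_\Ll$, then adding the image of $\eta$ to $\nabla$ changes $\psi$ to $\psi+c\varphi$. The section $\varphi$ remains horizontal, since it commutes with this image. The inverse operation is given by $-\eta$.

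Construction (B) makes no assumption on $a$. Where both constructions apply, $\tau$ satisfies \eqref{eq:rel}, as one checks on regular elements. It thus defines a homomorphism $\Ll\to\Lie J_a$, and (B) is the case of (A) in which $P$ is the trivial torsor with connection $d+\eta$.

\subsection{Relative splittings of gerbes}

To glue (A) and (B) we need a torsor with prescribed behaviour near a divisor. The first step is to extend $J_a$ across the divisor by a dilatation. The extension is only auxiliary, and is not required to act on triples.

\begin{lemma}\label{lemma:model}
Let $\delta$ be a non-zero-divisor in a noetherian ring $\Lambda$. Every smooth commutative affine group scheme over $\Lambda[1/\delta]$ with free Lie algebra extends to a smooth commutative affine group scheme over $\Lambda$.
\end{lemma}

\begin{proof}
Let $H$ be its Hopf algebra and $I$ the augmentation ideal. Choose algebra generators $x_1,\dots,x_n\in I$ such that $x_1,\dots,x_r$ give a basis of $I/I^2$ and $x_j\in I^2$ for $j>r$. Put $w_i=x_i/\delta^N$ and $H'=\Lambda[w_1,\dots,w_n]\subset H$.

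An element of $I^2$ is a polynomial in the $x_i$ without terms of degree less than two. So for $N\gg0$ we have
$$w_j=\delta\, P_j(w_1,\dots,w_n)\qquad(j>r),$$
where $P_j$ has coefficients in $\Lambda$ and no terms of degree less than two. In particular $(\Lambda/\delta)[w_1,\dots,w_r]\to H'/\delta$ is surjective. The $I$-adic completion of $H$ is $\Lambda[1/\delta][[w_1,\dots,w_r]]$, and iterating the displayed equations shows that $H'$ maps into $\Lambda[[w_1,\dots,w_r]]$. Hence the surjection is also injective.

Now $H'$ has no $\delta$-torsion, and is smooth both modulo $\delta$ and after inverting $\delta$. By the local criterion of flatness it is flat over $\Lambda$, and so it is smooth. The coproduct of $x_i$ is $x_i\otimes1+1\otimes x_i$ modulo $I\otimes I$, and its antipode is $-x_i$ modulo $I^2$. For $N\gg0$ both operations therefore preserve $H'$.
\end{proof}

Let $R$ be a noetherian henselian local ring with residue field $k$, and $C$ a smooth projective curve over $R$. Let $\Delta\subset C$ be a relative effective divisor, with complement $C^\circ$. We write $C^h$ for the disjoint union of the henselisations of $C$ at the closed points of $\Delta$. As $\Delta$ is finite over $R$, the scheme $C^h$ is a limit of \'etale maps $V\to C$ which are isomorphisms over $\Delta$. Torsors and gerbes on $C^\circ$ and $V$ can be glued along $V\setminus\Delta$, by Nisnevich descent.

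\begin{prop}\label{prop:gerbe}
Let $J$ be a smooth commutative affine group scheme over $C^\circ$ with free Lie algebra. Let $\mathcal H$ be a $J$-gerbe on $C^\circ$, and $\sigma$ a section of $\mathcal H$ over $C^h\setminus\Delta$. Suppose that, on the closed fibre, $\sigma$ is isomorphic to the restriction of a global section of $\mathcal H$. Then the same is true over $R$.
\end{prop}

\begin{proof}
The divisor $\Delta$ is principal in an affine neighbourhood, so Lemma \ref{lemma:model} extends $J$ to a smooth group scheme $\mathcal J$ on $C$. The section $\sigma$ is defined on some $V\setminus\Delta$. We use it to glue $\mathcal H$ to the trivial $\mathcal J$-gerbe on $V$, and obtain a $\mathcal J$-gerbe $\mathcal G$ on $C$.

The Weil restriction, along a proper flat morphism of finite presentation, of a finitely presented algebraic stack with affine stabilisers is algebraic and locally of finite presentation \cite[Thm.~1.3]{HR}. This applies to the stack of sections of $\mathcal G$. That stack is smooth over $R$, because its obstructions lie in the second cohomology of a coherent sheaf on a curve. It has a $k$-point by assumption, and hence an $R$-point.

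On $C^h$ the resulting section of $\mathcal G$ is a $\mathcal J$-torsor. It is trivial, since $\mathcal J$ is smooth and the components of $C^h$ are strictly henselian. So its restriction to $C^\circ$ is a section of $\mathcal H$ extending $\sigma$.
\end{proof}

\subsection{Local equivalence of moduli stacks}\label{ssec:equiv}

\begin{prop}\label{prop:small}
Let $S$ be of finite type over $k$, let $a\in\A^\flat(S)$, and let $c$ be a function on $S$ which vanishes at $s\in S(k)$. Then a $c$-shift exists over an \'etale neighbourhood of $s$.
\end{prop}

\begin{proof}
Let $R$ be the henselisation of $S$ at $s$, and $C$ the coarse space of $X'_R$. The generic point of the closed fibre has an open neighbourhood without orbifold points, on which $a$ takes values in $\fc^\flat$ and $\Lie J_a$ is free. A sufficiently ample line bundle has a section which vanishes on the complement of this neighbourhood, but not on the whole closed fibre. Its zero scheme $\Delta$ is a relative effective divisor, and construction (A) is available on $C^\circ$.

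At each closed point of $\Delta$ choose a coordinate $z$ vanishing there. By Hensel's lemma, the equation
$$z'^{\,p-1}\nu^{[p]}-\nu=c\,\partial_{z'}$$
has a unique solution $\nu\in\Ll$ over the henselisation. Put $\eta=z^{p-1}F^*\nu\,dz$. Then $\psi(\eta)=c\tau_\Ll$ by \eqref{eq:AS}. At an orbifold point we work on a chart, and take for $z$ an eigenfunction of the stabiliser. Uniqueness shows that $\nu$ transforms like $\partial_{z'}$, while $z^{p-1}dz$ transforms like $dz'$, so $\eta$ is invariant. Thus $\eta$ is defined over $C^h$. It vanishes on the closed fibre, again by uniqueness.

Let $\mathcal H$ be the stack on $C^\circ$ of flat $J_a$-bundles with $p$-curvature $c\tau$. It is locally non-empty by \eqref{eq:AS}, and it is a $J_a$-gerbe by Cartier descent. The connection $d+\eta$ defines a section of $\mathcal H$ over $C^h\setminus\Delta$. On the closed fibre this section is the trivial flat bundle, which extends. Proposition \ref{prop:gerbe} provides a flat $J_a$-bundle $P$ on $C^\circ$ with $p$-curvature $c\tau$, and an isomorphism of $P$ with $d+\eta$ on some $V\setminus\Delta$.

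All these data spread out to an \'etale neighbourhood of $s$. Given a triple, we twist it by $P$ over $C^\circ$ and add $\eta$ over $V$. The two results are identified over $V\setminus\Delta$, and so they glue. This is a $c$-shift, with inverse given by $(P^{-1},-\eta)$.
\end{proof}

\begin{thm}\label{thm:shift}
Let $S$ be of finite type over $k$ and $a\in\A^\flat(S)$. \'Etale locally on $S$ there is a $1$-shift such that every $Q$-triple over a geometric point lies in a connected family together with its image.
\end{thm}

\begin{proof}
Let $s\in S(k)$. Apply Proposition \ref{prop:small} to $S\times\Aone$, the coordinate $c$ on $\Aone$, and the point $(s,0)$. We obtain an \'etale neighbourhood $N\to S\times\Aone$ of this point and a $c$-shift $\Psi$ over $N$.

After replacing $S$ by an \'etale neighbourhood of $s$, the zero section lifts to $o\colon S\to N$. Composing $\Psi$ with the $0$-shift $\Psi_o^{-1}$, we may assume that $\Psi_o$ is the identity. The map $N\to S$ is smooth, so the connected components of its fibres which meet $o$ form an open subset \cite[15.6.5]{EGA}. We replace $N$ by this subset. Its fibres are then geometrically connected, and each $\Psi_n$ is joined to the identity in a connected family.

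The image of $N_s$ is open and dense in $\Aone$, so it contains two elements with sum $1$. The addition map $N\times_SN\to S\times\Aone$ is smooth. Its fibre over $c=1$ is thus smooth over $S$ and has a point above $s$. It therefore has a section $(n_1,n_2)$ over an \'etale neighbourhood of $s$. The composition $\Psi_{n_1}\circ\Psi_{n_2}$ is the required $1$-shift.
\end{proof}

\subsection{Stability}\label{ssec:stab}

A reduction $E_Q$ of a Higgs bundle is \emph{compatible} if $\theta$ takes values in $\fq_{E_Q}$. A reduction of a flat bundle is compatible if it is horizontal. An object is \emph{semistable} if $\deg\fq_{E_Q}\le0$ for all compatible reductions to maximal proper parabolic subgroups, and \emph{stable} if these inequalities are strict.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Apply Theorem \ref{thm:shift} to $S=\A^\flat$. By \eqref{eq:two}, the resulting shifts give the equivalences. For an object of either stack, the compatible $Q$-reductions form the fibre of $\mathcal T_Q\to\mathcal T_G$. A shift therefore induces a bijection on compatible reductions. Pullback along $F$ multiplies $\deg\fq_{E_Q}$ by $p$. The shift does not change it, because degrees are constant in connected families.
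\end{proof}

\subsection{Cameral covers}\label{ssec:cam}

For $a\in\A(S)$, let $X^{\mathrm{rs}}\subset X'_S$ be the open subset on which $a$ is regular semisimple. An $S$-point of $\A^{\mathrm{cam}}$ consists of an $a$ for which $X^{\mathrm{rs}}$ is dense in every fibre, a $W$-torsor $\widetilde X\to X^{\mathrm{rs}}$, and an equivariant lift $\tilde a\colon\widetilde X\to\ft\otimes\Omega$ of $a$.

The Borel subalgebras containing a regular semisimple element form a $W$-torsor $G/T\times\ft^{\mathrm{rs}}\to\fg^{\mathrm{rs}}$, with an equivariant map to $\ft$ \cite[\S13]{Ja}. Applied to the section $\varphi$ of a triple, this gives a $W$-torsor with a horizontal map to $\ft\otimes F^*\Omega$. Both descend along $F$. In particular $\Higgs^\heartsuit$ and $\Loc^\heartsuit$ map to $\A^{\mathrm{cam}}$.

\begin{proof}[Proof of Theorem \ref{thm:cam}]
We equip all triples with an isomorphism between their cameral data and $(\widetilde X,\tilde a)$. Then \eqref{eq:two} describes the two base changes. On $X^{\mathrm{rs}}$ we put $J_a=\widetilde X\times^WT$ and $\tau=\tilde a$.

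If $\xi\in\Lie B$ is regular semisimple, then $Z_G(\xi)^0$ is a maximal torus of $B$, which projects isomorphically onto $B/U=T$. For every triple this identifies $F^*J_a$ horizontally with the connected centraliser of $\varphi$, and sends $\tau$ to $\varphi$. This torus acts trivially on the cameral data. For a $Q$-triple it preserves the $Q$-structure. Moreover $\tau$ satisfies \eqref{eq:rel}.

Hence constructions (A) and (B) are defined and compatible as before. The proofs in \ref{ssec:equiv} and \ref{ssec:stab} use nothing else about $J_a$, and apply with $C^\circ\subset X^{\mathrm{rs}}$.
\end{proof}

\section{Obstructions over the remaining locus}

In this section $X$ is a curve of genus $g\ge3$, except in Example \ref{ex:two}. For a point $x$ of either moduli stack, let $h^i(x)$ be the dimension of the $i$-th cohomology of the Higgs or de Rham complex of its adjoint bundle. Then $h^0(x)$ is the dimension of the Lie algebra of automorphisms, and $h^1(x)$ that of the tangent space. By Riemann--Roch, $h^0-h^1+h^2=(2-2g)\dim G$. An equivalence over an \'etale neighbourhood therefore preserves $h^2$. By Serre duality, $h^2$ is the dimension of the space of sections of $\fg^*_E$ which are killed by $\theta$, respectively by $\nabla$.

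\subsection{The special linear group}

The obstructions come from the following lemma. It is a version of the classical fact that the Frobenius of a hyperbolic curve does not lift modulo $p^2$. We regard elements of $H^1_{\dR}(X,F^*\Theta)$ as $F^*\Theta$-torsors with a connection.

\begin{lemma}\label{lemma:kappa}
Let $0\ne v\in H^1_{\dR}(X,F^*\Theta)$, and let $\kappa\in H^1(X,F^*\Theta)$ be the underlying class. For every power $q$ of $p$, the class $\kappa^q\in H^1(X,F^*\Theta^q)$ obtained by raising cocycles to the $q$-th power is non-zero.
\end{lemma}

\begin{proof}
The bundles $F^*\Theta^q\otimes\Omega^1_X$ have negative degree, hence no sections. For $q=1$ this gives $\kappa\ne0$. For a line bundle $M$, the kernel of the $p$-th power map $H^1(M)\to H^1(M^p)$ is a subquotient of $H^0(M^p\otimes\Omega^1_X)$. We conclude by induction.
\end{proof}

\begin{lemma}\label{lemma:split}
Let $\mathcal K$ be an extension of $\Omega$ by a direct sum of bundles $\Theta^i$ with $i\ge1$. If $H^0(\mathcal K)\to H^0(\Omega)$ is surjective, then the extension splits.
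\end{lemma}

\begin{proof}
We may push out to a single summand $\Theta^i$. Choose two sections which generate $\Omega$, and lift them to $s_1,s_2$. If $s_1\wedge s_2\in H^0(\Theta^{i-1})$ were non-zero, then $i=1$ and $\mathcal K\cong\Oo^2$, contradicting $h^0(\mathcal K)\ge g\ge3$. So $s_1,s_2$ generate a subsheaf of rank one, which maps isomorphically onto $\Omega$.
\end{proof}

\begin{prop}\label{prop:heis}
Let $E$ be a flat $\PGL_n$-bundle, and $\mathcal E$ the associated bundle of matrix algebras. Suppose that the $p$-curvature lifts to a horizontal section $\psi$ of $\mathcal E\otimes F^*\Omega$ which is regular at every point. Then the space of horizontal sections of $(\pgl_n)_E=\mathcal E/\Oo$ has dimension less than $g$.
\end{prop}

\begin{proof}
Let $\mathcal K$ be the sheaf on $X'$ of horizontal sections of $\mathcal E/\Oo$. Such a section $\xi$ is killed by the $p$-curvature, so $[\xi,\psi]$ is a horizontal scalar. The centraliser of $\psi$ in $\mathcal E$ has the basis $1,\psi,\dots,\psi^{n-1}$. We obtain an exact sequence
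$$0\to\bigoplus_{i=1}^{n-1}\Theta^i\to\mathcal K\xrightarrow{[-,\psi]}\Omega.$$
If $h^0(\mathcal K)\ge g$, the last map is surjective on global sections, and splits by Lemma \ref{lemma:split}. So there is a horizontal section $f$ of $(\mathcal E/\Oo)\otimes F^*\Theta$ with $[f,\psi]=1$.

The local lifts $\tilde f$ of $f$ to $\mathcal E\otimes F^*\Theta$ form an $F^*\Theta$-torsor with a connection. Its class $v$ is non-zero, since a horizontal lift would commute with $\psi$. On the other hand $[\tilde f^p,\psi]=(\ad\tilde f)^p\psi=0$. Hence $\tilde f^p$ is a polynomial in $\psi$ of degree less than $n$. Its constant term $b(\tilde f)$ satisfies $b(\tilde f+c)=b(\tilde f)+c^p$ for $c\in F^*\Theta$. This says that $\kappa^p=0$, and contradicts Lemma \ref{lemma:kappa}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(b)]
If the roots of $a(\lambda)$ at the geometric generic point have multiplicities $m_i$, then $L_a=\SL_n\cap\prod\GL_{m_i}$. This group is connected, with simply connected derived group. Its centre is smooth unless $p$ divides every $m_i$, that is, unless $\partial a/\partial\lambda=0$.

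Assume that $\partial a/\partial\lambda=0$. Let $x$ be the value at $a$ of the Hitchin section, which consists of stable Higgs bundles. Up to a line bundle, $x$ is the structure sheaf of the spectral curve $a(\lambda)=0$, with $\theta$ given by multiplication by $\lambda$. For $\omega\in H^0(\Omega)$, the derivation $\omega\,\partial/\partial\lambda$ acts on this sheaf, and its commutator with $\theta$ is the scalar $\omega$. Since $\mathfrak{sl}_n^*=\pgl_n$, we get $h^2(x)\ge g$.

An equivalence near $a$ would send $x$ to a point $y$ with $h^2(y)\ge g$ at which $d\chi_{\dR}$ is surjective. The bundles $\Omega^i$ are globally generated, so the differential of $\chi\colon\mathfrak{sl}_n\to\mathbb A^{n-1}$ is surjective at every value of the $p$-curvature $\psi$ of $y$. The same then holds for $\mathfrak{gl}_n\to\mathbb A^n$, which means that $\psi$ is everywhere regular. This contradicts Proposition \ref{prop:heis}.
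\end{proof}

\subsection{Bad primes}

For each simple root $\alpha$, choose root vectors $e_\alpha,f_\alpha$ of weights $\pm\alpha$ such that $[e_\alpha,f_\alpha]$ is $h_\alpha=d\alpha^\vee(1)$. Put $e=\sum e_\alpha$. We grade $\fg$ and $\fg^*$ by height, and write $L_\alpha(E)$ for the line bundle attached to a $T$-bundle $E$ and a root $\alpha$.

We call a flat $B$-bundle \emph{principal} if its induced flat $T$-bundle is $F^*E'$, where $L_\beta(E')\cong\Theta$ for all simple roots $\beta$. The root coordinate $\ell_\beta\colon U\to\mathbb G_a$ then gives a class $v_\beta\in H^1_{\dR}(X,F^*\Theta)$. Its $p$-curvature is a constant $c_\beta\in H^0(\Theta\otimes\Omega)=k$, which is also the $\beta$-component of $\psi$. If all $c_\beta$ are non-zero, we rescale the isomorphisms with $\Theta$ so that $\psi$ takes values in $e+\fg_{\ge2}$.

\begin{prop}\label{prop:bad}
Let $G$ be simple and adjoint, and $p$ bad. Every principal flat $B$-bundle has $c_\beta=0$ for some $\beta$.
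\end{prop}

\begin{proof}
Let $r$ be the rank. In every characteristic $\dim Z_G(e)=r$ \cite[Lemma~3.1.1]{Ri}. Orbits of $U$ are closed, so $U$ acts transitively on $e+\fg_{\ge2}$, and $Z=Z_U(e)_{\mathrm{red}}$ has dimension $r$. The group $Z$ is connected, as it is contracted by $\rho^\vee$. It is also commutative. Indeed, choose $t\in\ft$ on which no root vanishes. The centralisers in $B$ of $e+st$, for $s\ne0$, are maximal tori, and their flat limit is a commutative subgroup of $Z_B(e)=Z_U(e)$ of dimension $r$.

By Springer's theorem \cite[Thm.~4.12]{Spr}, in bad characteristic a regular unipotent element does not lie in the identity component of its centraliser. So $Z$ contains no regular unipotent element. As $Z$ is irreducible, some $\ell_\beta$ vanishes on it. Then $\ell_\beta^q$ vanishes on the scheme $Z_U(e)$ for a suitable power $q$ of $p$. It descends to a function $\phi$ on $U/Z_U(e)=e+\fg_{\ge2}$, with
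$$\phi(\Ad(u)\xi)=\phi(\xi)+\ell_\beta(u)^q,\qquad \phi\bigl(\mu^{-1}\Ad(\rho^\vee(\mu))\xi\bigr)=\mu^q\phi(\xi)$$
for $u\in U$ and $\mu\in\Gm$. If no $c_\alpha$ vanishes, we can evaluate $\phi$ on $\psi$ in local trivialisations. This exhibits $\kappa_\beta^q$ as a coboundary, where $\kappa_\beta$ underlies $v_\beta\ne0$, and contradicts Lemma \ref{lemma:kappa}.
\end{proof}

\subsection{Comparing the nilpotent fibres}

Choose a square root of $\Theta$, and let $E_0$ be the $T$-bundle $2\rho^\vee(\Theta^{1/2})$. Then $x_s=(E_0\times^TG,se)$, for $s\in\Aone$, is a family of nilpotent Higgs bundles.

\begin{prop}\label{prop:transport}
Let $\Phi\colon\chi_{\Dol}^{-1}(0)\to\chi_{\dR}^{-1}(0)$ be an isomorphism of $k$-stacks, and put $y_s=\Phi(x_s)$. Then $y_1$ is induced from a principal flat $B$-bundle $E$, and there is an automorphism $\alpha\mapsto\alpha'$ of the Dynkin diagram, such that the following hold.
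\begin{enumerate}
\item[(i)] Every $v_\beta$ is non-zero.
\item[(ii)] If $\beta$ is not an isolated vertex of the diagram, then $c_\beta\neq0$.
\item[(iii)] Suppose that $\sum m_\gamma h_\gamma=0$ and $m_\alpha\ne0$. Then $(\fg_{\ge-1})_E$ has a $g$-dimensional space of $p$-nilpotent horizontal sections on which the $(-\alpha')$-component is injective.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{The point $y_0$.} Consider the $T$-bundles $E_M=2\rho^\vee(M)$ with zero Higgs field, for $M$ in the connected variety $\mathrm{Pic}^{1-g}(X')$. Their images under $\Phi$ form a family of flat $G$-bundles with a faithful action of $T$. By rigidity of tori \cite[Exp.~XI]{SGA3}, this action is \'etale locally conjugate to a fixed homomorphism $\sigma\colon T\to T\subset G$, which must be an automorphism. The frames in which $T$ acts by $\sigma$ form a horizontal $T$-reduction. Its $p$-curvature is nilpotent and lies in $\ft$, so it vanishes. Thus the image of $E_M$ is induced from $F^*E'_M$, for a $T$-bundle $E'_M$ whose degree does not depend on $M$.

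The Lie algebra of automorphisms of $x_0$ is $\ft\oplus\bigoplus_\alpha H^0(L_\alpha(E_0))$, and every negative root occurs in it. Comparing weights with $y_0$ shows that $\sigma$ permutes the roots. After changing $\sigma$ by an element of $W$, it permutes the simple roots. Define $\alpha'$ by $\alpha'\circ\sigma=\alpha$. For simple $\alpha$, the same comparison gives $h^0(L_{-\alpha'}(E'_M))=h^0(M^{-2})$. For general $M$ this is $g-1$, so the degree of $L_{-\alpha'}(E'_M)$ is at most $2g-2$. For $M=\Theta^{1/2}$ it is $g$, which forces this line bundle to be $\Omega$. We write $E'$ for this last $T$-bundle.

\emph{The family $y_s$.} The element $2\rho^\vee(\mu)$ carries $x_s$ to $x_{\mu^2s}$. Hence $y_s$ is a $\Gm$-equivariant family, to which the Rees construction applies (cf.\ \cite{Hei}). We spell this out. Over an affine open subset of the curve, a trivialisation of $E'$ extends to a trivialisation of $y_s$ in which $\mu$ acts by $\sigma(2\rho^\vee(\mu))$. Indeed, it extends modulo each $s^n$ because $G$ is smooth and $\Gm$ is linearly reductive, and by homogeneity the limit is polynomial in $s$.

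In these trivialisations, replacing $s$ by $\mu^2s$ conjugates the transition functions and connection forms by $\sigma(2\rho^\vee(\mu))$. So they take values in $B$ and $\Lie B$, and their components of height $m$ are multiples of $s^m$ by quantities independent of $s$. Thus $y_1$ is induced from a principal flat $B$-bundle, and the tangent vector of $y_s$ at $0$ is $\sum v_\beta$. Taking weight components gives $v_{\alpha'}=d\Phi(e_\alpha)\ne0$. This proves (i).

\emph{Proof of (ii).} Say that two tangent vectors of a stack are \emph{compatible} if the point over $k[\epsilon_1,\epsilon_2]/(\epsilon_1,\epsilon_2)^2$ which they define extends to $k[\epsilon_1,\epsilon_2]/(\epsilon_1^2,\epsilon_2^2)$. Let $\alpha,\gamma$ be adjacent simple roots, and suppose that $c_{\alpha'}=0$. By Cartier descent, $v_{\alpha'}$ is tangent to the smooth substack $\Bun_G(X')\subset\chi_{\dR}^{-1}(0)$. It is therefore compatible with every vector in $H^1(X',L_{\gamma'}(E'))$, a space of dimension $3g-3$.

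A tangent vector of weight $\gamma$ at $x_0$ is a pair $(\zeta,c)\in H^1(\Theta)\oplus H^0(\Oo)$. Suppose that it is compatible with $e_\alpha$. The coefficient of $\epsilon_1\epsilon_2$ in the gluing condition for the Higgs field shows that $\zeta\,[e_\gamma,e_\alpha]$ is a coboundary. The structure constant of two adjacent simple roots is $\pm1$, so $\zeta=0$. The compatible vectors of weight $\gamma$ thus lie on a line, which is a contradiction.

\emph{Proof of (iii).} The element $f=\sum m_\gamma f_\gamma$ commutes with $e$. For $\omega\in H^0(\Omega)$, the section $\omega f$ is a $p$-nilpotent infinitesimal automorphism of the whole family $x_s$, homogeneous of weight $-2$. Its image is a horizontal section of the form $\sum_{m\ge-1}s^{m+1}\xi_m$, with $\xi_m$ of height $m$. Setting $s=0$, we see that the $(-\alpha')$-component of $\xi_{-1}$ is $m_\alpha\,d\Phi(\omega f_\alpha)$, which is injective in $\omega$. Setting $s=1$ gives the required sections.
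\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(a)]
One implication is Corollary \ref{cor:pg}. For the other, suppose that $\Phi$ is an isomorphism of the fibres over $0$, and let $E$ be as in Proposition \ref{prop:transport}.

\emph{The prime $p$ is good.} A simple factor for which $p$ is bad has rank at least two. Projecting $E$ to its adjoint group, we find that (ii) contradicts Proposition \ref{prop:bad}.

It follows that a simple factor has a singular Cartan matrix modulo $p$ only if it is of type $A_{n-1}$ with $p\mid n$. Any linear relation among the $h_\alpha\in\ft$, or among the $d\alpha\in\ft^*$, is therefore supported on such factors.

\emph{The prime $p$ does not divide $|\pi_1(G_{\mathrm{der}})|$.} Otherwise the $h_\alpha$ are linearly dependent. We apply (iii) and project to the factor $\PGL_n$ containing $\alpha'$. This gives a $g$-dimensional space of $p$-nilpotent horizontal sections of $(\pgl_n)_E$. If $n\ge3$, then by (ii) the $p$-curvature is represented by a strictly upper triangular regular matrix, contradicting Proposition \ref{prop:heis}.

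If $n=2$, then $p=2$, and the sections lie in the bundle associated with the trace zero subspace $ke\oplus kf\subset\pgl_2$. This subspace is commutative, so the bundle has zero $p$-curvature. It descends to an extension of $\Omega$ by $\Theta$, which splits by Lemma \ref{lemma:split}. But $\Ad(u)f=f+\ell_{\alpha'}(u)^2e$, so the pullback of this extension has class $\kappa_{\alpha'}^2$. That class is non-zero by (i) and Lemma \ref{lemma:kappa}, a contradiction. This proves the assertion about fibres.

\emph{The centre is smooth.} Now assume that $\Phi$ comes from an equivalence over an \'etale neighbourhood of $0$. We first show that $c_\beta\ne0$ for isolated $\beta$ as well. By the previous step, $G$ has an \'etale central cover with simply connected derived group. This cover has a two-dimensional representation attached to $\beta$, whose determinant is an invariant quadratic form on $\fg$. The corresponding component of the Hitchin map has non-zero differential at $x_1$, in the directions $H^0(\Omega^2)f_\beta$. If $c_\beta=0$, the $p$-curvature of $y_1$ acts by zero in this representation, and the differential vanishes at $y_1$. Hence all $c_\beta$ are non-zero, and $\psi$ takes values in $e+\fg_{\ge2}$.

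Let $K_m$ be the kernel of $e$ on the part of $\fg^*$ of height $m$. Then
$$h^2(x_1)=\sum_m\dim\bigl(K_m\otimes H^0(\Theta^m)\bigr).$$
A horizontal section of $\fg^*_E$ is killed by $\psi$, so its term of lowest height lies in some $K_m\otimes H^0(\Theta^m)$. Since $h^2(y_1)=h^2(x_1)$, every non-zero element of these spaces occurs as such a term.

If the centre is not smooth, the $d\alpha$ are linearly dependent, and $K_{-1}=(\fg_1/[e,\ft])^*$ is non-zero. Choose $0\ne\xi\in K_{-1}$ and a factor of type $A_{n-1}$ on which $\xi$ does not vanish. The dual of $\mathfrak{sl}_n\to\fg$ is an equivariant map $\fg^*\to\pgl_n$ which does not kill $\xi$. It sends the sections with lowest terms in $\xi\otimes H^0(\Omega)$ to at least $g$ independent horizontal sections of $(\pgl_n)_E$. This contradicts Proposition \ref{prop:heis}.
\end{proof}

\begin{ex}\label{ex:two}
Let $p=2$ and let $X$ be an ordinary curve of genus two. For $G=\SL_2$ the two stacks are \'etale locally equivalent over all of $\A$, although $\A^\flat$ is empty.
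\end{ex}

\begin{proof}
Choose a basis $\omega_0,\omega_1$ of $H^0(\Omega^1_X)$ fixed by the Cartier operator. On the trivial bundle consider $d+M_0\omega_0+M_1\omega_1$, where
$$M_0=\begin{pmatrix}0&1\\u&0\end{pmatrix},\qquad M_1=\begin{pmatrix}0&v\\w&0\end{pmatrix},\qquad b=w+uv\ne0.$$
Its $p$-curvature is $M_0\omega_0^2+M_1\omega_1^2+(u\omega_0^2+b\omega_0\omega_1+vw\,\omega_1^2)$, which is nowhere scalar. The determinant of the $p$-curvature has coordinates $(u^2+u,\ b^2+b,\ v^2w^2+vw)$ in $\A=\mathbb A^3$. This defines a surjective map $\{b\ne0\}\to\A$, which is \'etale since its Jacobian is $b$.

Over this cover, our family is a line bundle with connection on the Frobenius pullback of the spectral curve. In other words it is a flat $J_a$-bundle for $\GL_2$, with $p$-curvature $\tau$. As the rank two bundle has trivial determinant, the norm of the line bundle is $F^*\Omega$. Tensoring with $F^*\Theta^{1/2}$ makes the norm trivial. Construction (A) then preserves determinants, and so gives an equivalence for $\SL_2$.
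\end{proof}

\end{document}
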